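\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\nt}[1]{\|#1\|_{\mathbb T}}

\begin{document}

\title{Uncertainty principles and spectral gaps for dilated Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a conjecture of Dyatlov on the fractal uncertainty principle for discrete Cantor sets. For a Cantor set of dimension $\delta\in(0,1)$ and a Fourier transform dilated by any irrational factor, the uncertainty principle holds with every exponent below $(1-\delta)^2/(2-\delta)$, whatever the base and the alphabet. As a consequence, open quantum baker's maps have a spectral gap exponent depending only on $\delta$ along a set of matrix sizes of density one. In loose analogy with the work of {\L}aba and Pramanik on maximal operators, we reduce the operator bound to a correlation estimate for affine copies of Cantor sets. That estimate is deduced from Shmerkin's theorem on self-similar measures.
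\end{abstract}

\section{Introduction}

\subsection{Dilated Fourier transforms}

Fix a base $M\geq3$. An \emph{alphabet} is a set $A\subset\{0,\dots,M-1\}$ with $1<|A|<M$, and its \emph{dimension} is $\delta=\log|A|/\log M$. The associated discrete Cantor sets are
\[
C_k(A)=\Big\{\sum_{j=0}^{k-1}a_jM^j:\ a_j\in A\Big\}.
\]
Write $e(t)=e^{2\pi it}$, and let $\nt t$ be the distance from $t$ to $\Z$. Given alphabets $A_1,A_2$ of dimensions $\delta_1,\delta_2$ and a dilation factor $\alpha>0$, define $T_{k,\alpha}:\ell^2(C_k(A_2))\to\ell^2(C_k(A_1))$ by
\begin{equation}\label{def-T}
T_{k,\alpha}u(x)=M^{-k/2}\sum_{y\in C_k(A_2)}e\Big(-\frac{\alpha xy}{M^k}\Big)u(y).
\end{equation}
For $\alpha=1$ this is a submatrix of the unitary discrete Fourier transform. A \emph{fractal uncertainty principle with exponent $\beta$} is an estimate
\begin{equation}\label{fup}
\|T_{k,\alpha}\|\leq CM^{-\beta k}\qquad\text{for all }k\geq1.
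\end{equation}
Each column of $T_{k,\alpha}$ has norm $M^{-(1-\delta_1)k/2}$, so (\ref{fup}) forces
\begin{equation}\label{ceiling}
\beta\leq\frac{1-\delta_1}{2}.
\end{equation}

The principal case is $A_1=A_2=A$. The large sieve inequality and the Hilbert--Schmidt bound then give the trivial exponent $\max(0,\frac12-\delta)$. Dyatlov \cite[Conjecture 4.4]{Dy} conjectured that, for generic $\alpha\in[1,M]$, (\ref{fup}) holds with an exponent $\beta>\max(0,\frac12-\delta)$ that \emph{depends only on $\delta$}.

\subsection{The main results}

Our first theorem proves this conjecture.

\begin{theorem}\label{thm-main}
Let $A_1=A_2$ be an alphabet of dimension $\delta$, and let
\[
\beta<\beta(\delta):=\frac{(1-\delta)^2}{2-\delta}.
\]
Then (\ref{fup}) holds for every irrational $\alpha>0$, and uniformly on a neighbourhood of each such $\alpha$. In particular, the values of $\alpha$ for which (\ref{fup}) fails lie in a closed subset of $(0,\infty)$ consisting of rational numbers.
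\end{theorem}

Note that $\beta(\delta)>\frac12(1-\delta)^2>\max(0,\frac12-\delta)$ for all $0<\delta<1$.

We will obtain Theorem \ref{thm-main} from a statement about two alphabets. Define $\gamma$ by
\begin{equation}\label{def-gamma}
M^\gamma=\sup_{\theta\in\R}\frac1M\sum_{j=0}^{M-1}\Big|\sum_{a\in A_1}e\Big(a\Big(\theta+\frac jM\Big)\Big)\Big|.
\end{equation}
We always have $0\leq\gamma\leq\delta_1/2$, by Lemma \ref{lem-gamma}.

\begin{theorem}\label{thm-two}
Let $A_1,A_2$ be any alphabets, and let
\[
\beta<\beta_*:=\frac{1-\delta_1}{2}\,\min\Big(1,\frac{1-\delta_2}{1-\delta_1+\gamma}\Big).
\]
For every irrational $\alpha_0>0$ there are a neighbourhood $U$ of $\alpha_0$ and a constant $C$ such that (\ref{fup}) holds for all $\alpha\in U$.
\end{theorem}

In two situations this reaches, or nearly reaches, the limit (\ref{ceiling}).

\begin{corollary}\label{cor-sharp}
Let $\alpha>0$ be irrational.
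\begin{enumerate}[(a)]
\item If $\delta_2\leq\delta_1/2$, then $\|T_{k,\alpha}\|=M^{-(1-\delta_1)k/2+o(k)}$.
\item If $A_1=A_2$ consists of consecutive digits, then (\ref{fup}) holds for all
\[
\beta<\frac{1-\delta}{2}-\frac{\log(3+\log M)}{2\log M}.
\]
\end{enumerate}
\end{corollary}

The application concerns open quantum baker's maps, which we define as in \cite{DJ1}. Let $F_N$ be the $N\times N$ matrix with entries $N^{-1/2}e(-jl/N)$, $0\leq j,l<N$. Fix an alphabet $A$ and a function $\chi\in C_c^\infty((0,1))$ with $0\leq\chi\leq1$. For $N=MN'$, let $\chi_{N'}$ be the diagonal matrix with entries $\chi(j/N')$, $0\le j<N'$. Let $D_N$ be block diagonal with $M$ blocks, the $a$-th block being $\chi_{N'}F_{N'}\chi_{N'}$ if $a\in A$ and zero otherwise. The open quantum baker's map is
\[
B_N=F_N^*D_N.
\]
We denote its spectral radius by $\varrho_N$.

\begin{theorem}\label{thm-gap}
Let $A$ have dimension $\delta$.
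\begin{enumerate}[(a)]
\item If $N\to\infty$ through multiples of $M$ so that $N/M^{\lfloor\log_MN\rfloor}$ tends to an irrational number, then $\limsup\varrho_N\leq M^{-\beta(\delta)}$.
\item For every $\epsilon>0$, the set of multiples $N$ of $M$ with $\varrho_N>M^{-\beta(\delta)+\epsilon}$ has density zero.
\end{enumerate}
\end{theorem}

\noindent\textit{Remarks.}
\begin{enumerate}[1.]
\item Some values of $\alpha$ must be excluded in Theorem \ref{thm-main}. See the discussion of $\alpha=1$ in \S\ref{sub-fup}.
\item The exponent $\beta(\delta)$ is explicit, but the proof does not give an explicit value for $C$.
\item We do not know whether $\beta(\delta)$ can be replaced by $(1-\delta)/2$ for all alphabets.
\end{enumerate}

\subsection{Motivation}

\subsubsection{Fractal uncertainty principles}\label{sub-fup}

The fractal uncertainty principle was introduced by Dyatlov and Zahl \cite{DZ} in order to prove spectral gaps for convex co-compact hyperbolic manifolds. For Ahlfors regular subsets of the line, Bourgain and Dyatlov \cite{BD2} improved on the exponent $0$, and Dyatlov and Jin \cite{DJ2} improved on $\frac12-\delta$. An explicit form of the first result is in \cite{JZ}. These theorems apply to all dilations of our sets. Their exponents, however, depend on the regularity constant, and hence on $M$.

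For $\alpha=1$ this dependence is genuine. Dyatlov and Jin \cite{DJ1} showed that the best exponent always exceeds $\max(0,\frac12-\delta)$. They also exhibited alphabets of consecutive digits, with dimensions tending to a given $\delta>\frac12$, for which it tends to zero as $M\to\infty$. By Corollary \ref{cor-sharp}(b), any irrational dilation raises the exponent of these same alphabets to $\frac{1-\delta}{2}-o(1)$.

Gains depending only on $\delta$ are known in other settings. For limit sets of hyperbolic surfaces with $\delta\leq\frac12$, one follows from the Fourier decay proved in \cite{BD1}. Eswarathasan and Han \cite{EH} considered random alphabets in a large base, with $\alpha=1$ and $\delta<\frac23$, and obtained exponents arbitrarily close to $\frac12-\frac34\delta$. See \cite{HS} for random Cantor sets on the line. Our exponent is larger, since
\[
\beta(\delta)-\Big(\frac12-\frac34\delta\Big)=\frac{\delta^2}{4(2-\delta)},
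\]
and it stays positive up to $\delta=1$. Special alphabets, such as arithmetic progressions, may have been treated before under Diophantine assumptions on $\alpha$, and we claim no priority for such cases. We know of no earlier result that gives an exponent depending only on $\delta$ for all alphabets.

\subsubsection{Spectral gaps}

Open quantum baker's maps are a standard model of chaotic scattering, in which the eigenvalues of $B_N$ play the role of resonances. Dyatlov and Jin derived a bound on $\varrho_N$ from the uncertainty principle, first for $N=M^k$ \cite{DJ1} and then for general $N$ \cite{DJ2}. The resulting gap exponent depends on $M$. Theorem \ref{thm-gap} removes this dependence for almost all $N$. For example, when $\delta=\frac12$ the trivial exponent is $0$, while $\beta(\delta)=\frac16$.

\subsubsection{Correlations of affine copies}

{\L}aba and Pramanik \cite{LP} proved maximal estimates for Cantor measures on the line without using Fourier decay. Their key idea is to expand a power of the dual operator, which reduces its norm to correlations between affine copies of a Cantor set. These correlations come from \emph{internal tangencies}, which are few, and from \emph{transverse intersections}, which are no larger than they would be for independent sets. In \cite{LP} the transverse bound is achieved by randomizing the set.

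Their work suggests looking at intersections of affine copies here too, because our Cantor measures have no Fourier decay. Our reduction uses a majorant and Schur's test. Expanding $T^*T$ directly leads to a correlation between $C_k(A_2)$ and the whole Fourier transform of $C_k(A_1)$, which is too large when $\delta\geq\frac23$. We therefore first construct a sparse Cantor set on the frequency side. Also, our sets are given and cannot be randomized. Transversality comes instead from the irrationality of $\alpha$, through Shmerkin's theorem \cite{Sh}.

\subsection{Outline of the proofs}

In Section \ref{sec-majorant} we majorize the indicator of $C_k(A_1)$ by a nonnegative trigonometric polynomial $\Phi$ that tests only a proportion $\kappa$ of the digits, arranged in periodic runs. The Fourier coefficients of $\Phi$ form a self-similar pattern on a Cantor set. The use of a band-limited majorant goes back to the large sieve; see \cite{DL} for its application to uncertainty principles.

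In Section \ref{sec-reductions} we insert $\Phi$ into $\|T_{k,\alpha}u\|^2$ and apply Schur's test. This leaves a correlation between the spectrum of $\Phi$ and the affine copies of $C_k(A_2)$. The correlation is estimated in Section \ref{sec-transverse}. Up to small powers of $M^k$, the outcome is
\[
\|T_{k,\alpha}\|^2\lesssim M^{-\kappa(1-\delta_1)k}+M^{(\kappa\gamma+\delta_2-1)k}.
\]
The first term resembles a tangential contribution and the second a transverse one. We balance them in Section \ref{sec-choose}. Theorem \ref{thm-gap} is proved in Section \ref{sec-gap}.

\section{The Cantor-type majorant}\label{sec-majorant}

\subsection{Exponential sums over Cantor sets}

Let
\[
S_m(\theta)=\sum_{c\in C_m(A_1)}e(c\theta),
\]
so that $S_m(\theta)=S_1(\theta)S_{m-1}(M\theta)$, with $S_0=1$.

\begin{lemma}\label{lem-gamma}
\begin{enumerate}[(a)]
\item We have $0\leq\gamma\leq\delta_1/2$.
\item If $A_1$ consists of consecutive digits, then $M^\gamma\leq3+\log M$.
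\item For all $m\geq0$ and $\theta\in\R$,
\[
\sum_{h=0}^{M^m-1}|S_m(\theta+hM^{-m})|\leq M^{(1+\gamma)m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $j\mapsto S_1(\theta+j/M)$ on $\Z/M\Z$ has exactly $|A_1|$ nonzero Fourier coefficients, each of modulus $1$. Its mean modulus is therefore at least $1$. By Parseval's identity and the Cauchy--Schwarz inequality, it is at most $|A_1|^{1/2}$. This proves (a).

In case (b) we have $|S_1(t)|\leq\min(M,1/(2\nt t))$. For each integer $i\geq0$, at most two of the points $t=\theta+j/M$ satisfy $i\leq M\nt t<i+1$. Hence
\[
M^\gamma\leq2+\sum_{1\leq i\leq M/2}\frac1i\leq3+\log M.
\]

For (c), write $h=h'+M^{m-1}j$ with $0\leq h'<M^{m-1}$ and $0\leq j<M$. The summand equals
\[
|S_1(\theta+h'M^{-m}+j/M)|\,|S_{m-1}(M\theta+h'M^{-(m-1)})|.
\]
The sum of the first factor over $j$ is at most $M^{1+\gamma}$, and the claim follows by induction on $m$.
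\end{proof}

\subsection{Construction of the majorant}

Fix integers $1\leq m<q$, to be chosen in Section \ref{sec-choose}. Set
\[
Q=M^m,\qquad b=M^q,\qquad H=\{h\in\Z:|h|<Q\}.
\]
Note that $2Q\leq b$.

\begin{lemma}\label{lem-P}
There is a nonnegative trigonometric polynomial $P(\theta)=\sum_{h\in H}\widehat P(h)e(h\theta)$ such that $P\geq1$ on $[c/Q,(c+1)/Q]$ for every $c\in C_m(A_1)$, and
\begin{equation}\label{P-norms}
\|\widehat P\|_\infty\leq3Q^{\delta_1-1},\qquad\|\widehat P\|_1\leq3Q^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Consider the normalized Fej\'er kernel
\[
\phi(\theta)=\Big(\frac{\sin\pi Q\theta}{Q\sin\pi\theta}\Big)^2=\frac1Q\sum_{h\in H}\Big(1-\frac{|h|}Q\Big)e(h\theta).
\]
It satisfies $\phi(\theta)\geq4/\pi^2>1/3$ for $|\theta|\leq1/(2Q)$. Hence
\[
P(\theta)=3\sum_{c\in C_m(A_1)}\phi\Big(\theta-\frac{c+1/2}{Q}\Big)
\]
has the required lower bound. Moreover,
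\[
|\widehat P(h)|=\frac3Q\Big(1-\frac{|h|}Q\Big)|S_m(h/Q)|,\qquad h\in H.
\]
The first bound in (\ref{P-norms}) follows from $|S_m|\leq Q^{\delta_1}$. The weights $1-|h|/Q$, $h\in H$, add up to $1$ in each residue class modulo $Q$, so the second bound follows from Lemma \ref{lem-gamma}(c).
\end{proof}

For $n\geq1$, define
\begin{equation}\label{def-Phi}
\Phi_n(x)=\prod_{i=1}^nP(x/b^i)=\sum_{\mathbf h\in H^n}c(\mathbf h)\,e(x\,\omega(\mathbf h)),
\end{equation}
where
\[
c(\mathbf h)=\prod_{i=1}^n\widehat P(h_i),\qquad\omega(\mathbf h)=\sum_{i=1}^nh_ib^{-i}\in(-1,1).
\]
Let $x\in C_{nq}(A_1)$ and $1\leq i\leq n$. The first $m$ base-$M$ digits of the fractional part of $x/b^i$ belong to $A_1$, so $P(x/b^i)\geq1$. Thus
\begin{equation}\label{majorant}
\Phi_n\geq0\ \text{ on }\R,\qquad\Phi_n\geq1\ \text{ on }C_{nq}(A_1).
\end{equation}

\section{Preliminary reductions}\label{sec-reductions}

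\subsection{Restriction of the scales}

\begin{lemma}\label{lem-scales}
If $k=nq+r$ with $n\ge1$ and $0\leq r<q$, then
\[
\|T_{k,\alpha}\|\leq M^{2q}\,\|T_{nq,\alpha M^{-r}}\|.
\]
\end{lemma}

\begin{proof}
Each set $C_k(A_i)$ is a disjoint union of at most $M^r$ translates of $C_{nq}(A_i)$. This divides $T_{k,\alpha}$ into at most $M^{2r}$ blocks. For fixed $s$ and $t$, the difference $(x+s)(y+t)-xy$ is a function of $x$ plus a function of $y$. Each block is therefore $M^{-r/2}T_{nq,\alpha M^{-r}}$, multiplied on both sides by diagonal unitary matrices.
\end{proof}

\subsection{Reduction to a correlation estimate}

Let $h_1,h_2,\dots$ and $d_1,d_2,\dots$ be independent random variables. Each $h_i$ takes the value $h\in H$ with probability $|\widehat P(h)|/\|\widehat P\|_1$. Each $d_i$ is uniform on $C_q(A_2)$, a set of $b^{\delta_2}$ integers in $[0,b)$. These variables only describe fixed weights on Cantor sets; the operator itself is not random. Put
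\[
Z_n(\alpha)=\sum_{i=1}^n(h_i+\alpha d_i)b^{-i},
\]
and observe that $|Z_n(\alpha)|\leq1+\alpha$.

\begin{definition}
The \emph{correlation} at step $n$ is
\[
\Lambda_n(\alpha)=\sup_{t\in\R}\PP\big(t\leq Z_n(\alpha)\leq t+b^{-n}\big).
\]
\end{definition}

Thus $\Lambda_n(\alpha)$ measures the largest weighted intersection, at resolution $b^{-n}$, of the spectrum of $\Phi_n$ with a translate of $-\alpha b^{-n}C_{nq}(A_2)$.

\begin{proposition}\label{prop-schur}
There is an absolute constant $C$ such that, for all $n\geq1$ and $\alpha>0$,
\[
\|T_{nq,\alpha}\|^2\leq C(1+\alpha)\,\big(\|\widehat P\|_1\,b^{\delta_2}\big)^n\,\Lambda_n(\alpha).
\]
\end{proposition}

\begin{proof}
Write $N=b^n$ and $Y=C_{nq}(A_2)$. Fix a Schwartz function $W\geq0$ with $W\geq1$ on $[0,1]$ and with $\widehat W$ supported in $[-1,1]$. By Poisson summation,
\[
G(t):=\frac1N\sum_{x\in\Z}W(x/N)e(xt)=\sum_{j\in\Z}\widehat W(N(j-t)).
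\]
Hence
\begin{equation}\label{G-bound}
|G(t)|\leq\|\widehat W\|_\infty\,\#\{j\in\Z:|t-j|\leq1/N\}.
\end{equation}
By (\ref{majorant}),
\begin{align*}
\|T_{nq,\alpha}u\|^2&\leq\frac1N\sum_{x\in\Z}W(x/N)\Phi_n(x)\Big|\sum_{y\in Y}e(-\alpha xy/N)u(y)\Big|^2\\
&=\sum_{y,y'\in Y}K(y,y')u(y)\overline{u(y')},
\end{align*}
where, by (\ref{def-Phi}),
\[
K(y,y')=\sum_{\mathbf h\in H^n}c(\mathbf h)\,G\Big(\omega(\mathbf h)-\frac{\alpha(y-y')}N\Big).
\]
The kernel $K$ is Hermitian, so Schur's test gives
\[
\|T_{nq,\alpha}\|^2\leq\sup_{y\in Y}\sum_{y'\in Y}|K(y,y')|.
\]

Fix $y$. In (\ref{G-bound}) only the integers $j$ with $|j|\leq\alpha+2$ can contribute. Each of them contributes at most $\|\widehat W\|_\infty$ times
\begin{equation}\label{count}
\sum_{\mathbf h\in H^n}\sum_{y'\in Y}|c(\mathbf h)|\ \one\Big\{\Big|\omega(\mathbf h)+\frac{\alpha y'}N-t\Big|\leq\frac1N\Big\},\qquad t=j+\frac{\alpha y}N.
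\end{equation}
The random variable $\sum_{i=1}^nd_ib^{-i}$ is uniform on $Y/N$, and $|Y|=b^{\delta_2n}$. Therefore (\ref{count}) equals
\[
\big(\|\widehat P\|_1b^{\delta_2}\big)^n\,\PP\big(|Z_n(\alpha)-t|\leq1/N\big),
\]
and the last probability is at most $2\Lambda_n(\alpha)$.
\end{proof}

\section{Transverse correlations}\label{sec-transverse}

Let
\begin{equation}\label{def-sigma}
w=\frac{\|\widehat P\|_\infty}{\|\widehat P\|_1\,b^{\delta_2}},\qquad\sigma=\max(w,b^{-1}).
\end{equation}
The number $w$ is the largest probability of a single pair $(h_i,d_i)$. A single string of pairs can contribute $w^n$ to $\Lambda_n$, while a uniform spread of $Z_n$ contributes about $b^{-n}$. The main result of this section says that nothing worse occurs near an irrational dilation.

\begin{proposition}\label{prop-transverse}
Let $\alpha_0>0$ be irrational and let $\epsilon>0$. There are a neighbourhood $U$ of $\alpha_0$ and a constant $C$ such that
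\[
\Lambda_n(\alpha)\leq C(b^\epsilon\sigma)^n\qquad\text{for all }\alpha\in U,\ n\geq1.
\]
\end{proposition}

\subsection{Shmerkin's theorem}

We use the following result, which is \cite[Theorem 6.2]{Sh} with contraction ratio $1/b$. Here $\mathcal D_l$ denotes the family of dyadic intervals of length $2^{-l}$.

\begin{theorem}[Shmerkin]\label{thm-shmerkin}
Let $\tau_1,\tau_2,\dots$ be independent and identically distributed on a finite set $\mathcal T\subset\R$, with probabilities $p_\tau>0$. Let $\nu$ be the law of $\sum_{i\geq1}\tau_ib^{-i}$. Suppose that there is $R>0$ such that, for infinitely many $n$,
\begin{equation}\label{exp-sep}
\Big|\sum_{i=1}^n(t_i-t_i')b^{-i}\Big|\geq b^{-Rn}\qquad\text{for all distinct }(t_i),(t_i')\in\mathcal T^n.
\end{equation}
Then, for every $1<s<\infty$,
\[
\liminf_{l\to\infty}\frac{\log\sum_{I\in\mathcal D_l}\nu(I)^s}{(1-s)\,l\log2}=\min\Big(1,\frac{\log\sum_\tau p_\tau^s}{(1-s)\log b}\Big).
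\]
\end{theorem}

\subsection{Separation of the digit strings}

Condition (\ref{exp-sep}) is Hochman's exponential separation. It is known to hold for irrational projections of integer self-similar sets, see \cite{Ho,Sh}. We verify it directly in our case.

\begin{lemma}\label{lem-sep}
Let $\alpha$ be irrational. Then the map $(h,d)\mapsto h+\alpha d$ is injective on $H\times C_q(A_2)$, and its image $\mathcal T$ satisfies (\ref{exp-sep}) with $R=3$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Injectivity is immediate from irrationality. For two distinct strings, the sum in (\ref{exp-sep}) equals $b^{-n}(u+\alpha v)$, where
\[
u=\sum_{i=1}^n(h_i-h_i')b^{n-i},\qquad v=\sum_{i=1}^n(d_i-d_i')b^{n-i}.
\]
All the differences $h_i-h_i'$ and $d_i-d_i'$ have modulus at most $b-1$. Consequently $|v|<b^n$, and the integers $u,v$ are not both zero. If $v=0$, then $|u+\alpha v|\geq1$.

Suppose that $v\neq0$, and let $v_j$ be the denominators of the continued fraction convergents of $\alpha$. For large $j$ and $0<|v|<v_{j+1}$, we have
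\[
\nt{\alpha v}\geq\nt{\alpha v_j}>\frac1{2v_{j+1}}.
\]
Choose $n$ so that $b^n\leq v_{j+1}<b^{n+1}$. For this $n$ we get
\[
|u+\alpha v|>\frac1{2b^{n+1}}\geq b^{-2n},
\]
provided that $n\geq2$. As $j\to\infty$, this gives infinitely many admissible $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-transverse}}

We may assume that $\epsilon<1$. We first treat $\alpha=\alpha_0$.

Let $\nu$ be the law of $Z_\infty=\lim_nZ_n(\alpha_0)$. By Lemma \ref{lem-sep}, Theorem \ref{thm-shmerkin} applies after atoms of probability zero are discarded, and the largest of the $p_\tau$ is $w$. Define $D\in(0,1]$ by $b^{-D}=\sigma$. Since $\sum_\tau p_\tau^s\leq w^{s-1}$, the limit inferior in Theorem \ref{thm-shmerkin} is at least $D$.

Take $s=4/\epsilon$. For all large $l$ and all $I\in\mathcal D_l$, it follows that
\[
\nu(I)\leq2^{-l(1-1/s)(D-\epsilon/4)}\leq2^{-l(D-\epsilon/2)}.
\]
Since $|Z_\infty-Z_n(\alpha_0)|\leq(1+\alpha_0)b^{-n}$, we deduce that
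\begin{equation}\label{at-point}
\Lambda_n(\alpha_0)\leq C_0(b^{\epsilon/2}\sigma)^n\qquad\text{for all }n\geq1.
\end{equation}

Next, we extend the bound to nearby dilations. Let $0<\alpha\leq\alpha_0+1$. We can write
\[
Z_{n+n'}(\alpha)=Z_n(\alpha)+b^{-n}Z',
\]
where $Z'$ is an independent copy of $Z_{n'}(\alpha)$, so that $|Z'|\leq\alpha_0+2$. Suppose that $Z_{n+n'}(\alpha)$ lies in a given interval of length $b^{-n-n'}$. Then $Z_n(\alpha)$ lies in a fixed interval of length $(2\alpha_0+5)b^{-n}$. Conditionally on $Z_n(\alpha)$, the variable $Z'$ must lie in an interval of length $b^{-n'}$. Hence
\begin{equation}\label{submult}
\Lambda_{n+n'}(\alpha)\leq C_1\Lambda_n(\alpha)\Lambda_{n'}(\alpha),\qquad C_1=\lceil2\alpha_0+5\rceil.
\end{equation}

By (\ref{at-point}), we can choose $n_0$ with
\[
3C_1\Lambda_{n_0}(\alpha_0)\leq(b^\epsilon\sigma)^{n_0}.
\]
Let $U=\{\alpha>0:|\alpha-\alpha_0|<b^{-n_0}\}$. For $\alpha\in U$ we have $|Z_{n_0}(\alpha)-Z_{n_0}(\alpha_0)|\leq b^{-n_0}$, and therefore $\Lambda_{n_0}(\alpha)\leq3\Lambda_{n_0}(\alpha_0)$. Write $n=jn_0+r$ with $0\leq r<n_0$. Iterating (\ref{submult}) and using $\Lambda_r\leq1$, we obtain
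\[
\Lambda_n(\alpha)\leq\big(C_1\Lambda_{n_0}(\alpha)\big)^j\leq(b^\epsilon\sigma)^{jn_0}\leq b^{n_0}(b^\epsilon\sigma)^n.
\]
This proves the proposition. \qed

\section{The estimates for $T_{k,\alpha}$}\label{sec-choose}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Let
\[
\kappa_*=\min\Big(1,\frac{1-\delta_2}{1-\delta_1+\gamma}\Big),
\]
so that $2\beta_*=\kappa_*(1-\delta_1)$. Since $\beta<\beta_*$, we can choose $\epsilon>0$ and integers $1\leq m<q$ such that $\kappa=m/q$ satisfies
\begin{equation}\label{params}
\kappa\leq\kappa_*,\qquad\kappa(1-\delta_1)-\frac{\log3}{q\log M}-\epsilon\geq2\beta.
\end{equation}
With these parameters, $Q=b^\kappa$. By (\ref{def-sigma}) and (\ref{P-norms}),
\begin{align*}
\|\widehat P\|_1b^{\delta_2}\sigma&=\max\big(\|\widehat P\|_\infty,\ \|\widehat P\|_1b^{\delta_2-1}\big)\\
&\leq3\max\big(b^{-\kappa(1-\delta_1)},\ b^{\kappa\gamma+\delta_2-1}\big)=3b^{-\kappa(1-\delta_1)}.
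\end{align*}
The last equality uses $\kappa(1-\delta_1+\gamma)\leq1-\delta_2$. Propositions \ref{prop-schur} and \ref{prop-transverse}, together with (\ref{params}), now give
\[
\|T_{nq,\alpha}\|^2\leq C\big(3b^{\epsilon-\kappa(1-\delta_1)}\big)^n\leq CM^{-2\beta nq},
\]
uniformly for $\alpha$ near any given irrational number.

Apply this at each of the irrational numbers $\alpha_0M^{-r}$, $0\leq r<q$. Lemma \ref{lem-scales} then yields (\ref{fup}) for all $k\geq q$ and all $\alpha$ in a neighbourhood of $\alpha_0$. The finitely many $k<q$ are absorbed in the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\delta_1=\delta_2=\delta$, then Lemma \ref{lem-gamma}(a) gives
\begin{equation}\label{equal}
\beta_*=\frac{(1-\delta)^2}{2(1-\delta+\gamma)}\geq\frac{(1-\delta)^2}{2-\delta}.
\end{equation}
So Theorem \ref{thm-two} applies. The union of the neighbourhoods that it provides is open and contains all positive irrationals, which gives the last assertion.
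\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sharp}]
If $\delta_2\leq\delta_1/2$, then $1-\delta_2\geq1-\delta_1+\gamma$, so $\beta_*=(1-\delta_1)/2$. Together with the lower bound from a single column, this proves (a). For (b), the identity in (\ref{equal}) implies $\beta_*\geq\frac{1-\delta}2-\frac\gamma2$, and we apply Lemma \ref{lem-gamma}(b).
\end{proof}

\section{Spectral gap results}\label{sec-gap}

In this section $A_1=A_2=A$, and $N$ is a large multiple of $M$. Define $k$ and $\alpha$ by
\[
M^k\leq N<M^{k+1},\qquad\alpha=N/M^k\in[1,M).
\]
The notation $O(N^{-\infty})$ stands for a quantity whose norm is $O(N^{-p})$ for every $p$. Constants may depend on $M$, $\chi$ and the parameter $\eta$ below.

\subsection{Localization of eigenvectors}

The next reduction is due to Dyatlov and Jin \cite{DJ1,DJ2}. We include a proof in the form that we need.

\begin{proposition}\label{prop-eigen}
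Fix $0<\eta<\frac12$, and let $J=\lfloor(1-\eta)k\rfloor$. If $\lambda$ is an eigenvalue of $B_N$ with $|\lambda|\geq M^{-1}$, then
\[
|\lambda|^J\leq CN^{2\eta}\|T_{k,\alpha}\|+O(N^{-\infty}).
\]
\end{proposition}

\begin{proof}
Write $B=B_N$ and $F=F_N$, and note that $\|B\|\leq1$. Let $l=aN'+l'$ with $0\leq l'<N'$. The entry $B(j,l)$ vanishes unless $a\in A$, and in that case
\[
B(j,l)=\frac{\sqrt M}N\,e\Big(\frac{ja}M\Big)\chi\Big(\frac{l'}{N'}\Big)\sum_{\mu=0}^{N'-1}\chi\Big(\frac\mu{N'}\Big)e\Big(\mu\Big(\frac jN-\frac{l'}{N'}\Big)\Big).
\]
By Poisson summation, for every $p$,
\[
|B(j,l)|\leq C_p\big(1+N\nt{j/N-l'/N'}\big)^{-p}.
\]
Let $\widetilde B$ be obtained from $B$ by deleting the entries with $\nt{j/N-l'/N'}>N^{\eta-1}$. Then $B-\widetilde B=O(N^{-\infty})$. Since $J\leq\log_MN$, we also have $B^J-\widetilde B^J=O(N^{-\infty})$.

Suppose that $\widetilde B(j,l)\neq0$. Then $l'/N'$ lies in the support of $\chi$, a compact subset of $(0,1)$. For large $N$ it follows that $|j/N-l'/N'|\leq N^{\eta-1}$, that is,
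\[
\Big|\frac lN-\frac{a+j/N}M\Big|\leq\frac{N^{\eta-1}}M\qquad\text{with }a\in A.
\]
Now suppose that the $l$-th column of $\widetilde B^J$ is nonzero. Iterating the last inequality shows that $l/N$ is within $N^{\eta-1}$ of an interval
\[
\sum_{i=1}^Ja_iM^{-i}+[0,M^{-J}],\qquad a_i\in A.
\]
This interval contains a point of $M^{-k}C_k(A)$, and $M^{-J}\leq M^2N^{\eta-1}$. Hence $l$ belongs to
\[
\Omega=\big\{0\leq l<N:\ \operatorname{dist}(l,\alpha C_k(A))\leq2M^2N^\eta\big\}.
\]
We conclude that
\begin{equation}\label{loc1}
B^J=B^J\one_\Omega+O(N^{-\infty}).
\end{equation}

The matrices $D_N$ and $F^*$ are symmetric, so $FBF^*=D_NF^*$ is the transpose of $B$. Transposing (\ref{loc1}) therefore gives
\begin{equation}\label{loc2}
FB^J=\one_\Omega FB^J+O(N^{-\infty}).
\end{equation}
Let $Bu=\lambda u$ with $\|u\|=1$. Since $|\lambda|^{-J}\leq N$, (\ref{loc2}) implies $Fu=\one_\Omega Fu+O(N^{-\infty})$. By (\ref{loc1}),
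\begin{equation}\label{eig}
|\lambda|^J\leq\|\one_\Omega u\|+O(N^{-\infty})\leq\|\one_\Omega F^*\one_\Omega\|+O(N^{-\infty}).
\end{equation}

It remains to compare the last norm, which equals $\|\one_\Omega F\one_\Omega\|$, with $\|T_{k,\alpha}\|$. Let $\Gamma=\{\lfloor\alpha c\rfloor:c\in C_k(A)\}$. Since $\alpha\geq1$, the map $c\mapsto\lfloor\alpha c\rfloor$ is injective. The set $\Omega$ is covered by $O(N^\eta)$ integer translates of $\Gamma$. Splitting into blocks as in Lemma \ref{lem-scales}, we get
\[
\|\one_\Omega F\one_\Omega\|\leq CN^{2\eta}\|\one_\Gamma F\one_\Gamma\|.
\]
Write $\lfloor\alpha c\rfloor=\alpha c-\theta_c$ with $0\leq\theta_c<1$. Then
\[
\frac{\lfloor\alpha c\rfloor\lfloor\alpha c'\rfloor}N=\frac{\alpha cc'}{M^k}-\theta_c\frac{c'}{M^k}-\frac c{M^k}\theta_{c'}+\frac{\theta_c\theta_{c'}}N.
\]
Each of the last three terms has the form $f(c)g(c')$ with $|f|,|g|\leq1$. By Taylor expansion, multiplying the entries of a matrix by $e(\pm f(c)g(c'))$ increases its norm by a factor of at most $e^{2\pi}$. Thus $\|\one_\Gamma F\one_\Gamma\|\leq e^{6\pi}\|T_{k,\alpha}\|$. Together with (\ref{eig}), this completes the proof.
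\end{proof}

\subsection{Proof of Theorem \ref{thm-gap}}

Let $0<\beta<\beta(\delta)$, and suppose that (\ref{fup}) holds uniformly for $\alpha$ in a set $V\subset[1,M]$. Proposition \ref{prop-eigen} gives
\[
\limsup_{N\to\infty,\ N/M^k\in V}\varrho_N\leq\max\big(M^{-1},\,M^{(2\eta-\beta)/(1-\eta)}\big).
\]
Letting $\eta\to0$ and using $\beta<1$, we obtain
\begin{equation}\label{gap}
\limsup_{N\to\infty,\ N/M^k\in V}\varrho_N\leq M^{-\beta}.
\end{equation}
For (a), take $V$ to be a neighbourhood of the irrational limit, as provided by Theorem \ref{thm-main}. Then let $\beta\to\beta(\delta)$.

For (b), fix $\beta>0$ with $\beta(\delta)-\epsilon<\beta<\beta(\delta)$. By Theorem \ref{thm-main}, (\ref{fup}) holds locally uniformly on $[1,M]$ outside a compact countable set $\mathcal E$. Given $\tau>0$, cover $\mathcal E$ by finitely many open intervals of total length less than $\tau$. Let $V$ be the complement of these intervals in $[1,M]$. By compactness, (\ref{fup}) holds uniformly on $V$, so (\ref{gap}) applies.

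Consequently, for all large $k$, at most $\tau M^k+O_\tau(1)$ multiples of $M$ in $[M^k,M^{k+1})$ satisfy $\varrho_N>M^{-\beta(\delta)+\epsilon}$. Summing over $k$ shows that these $N$ have upper density at most $2\tau$. Since $\tau$ was arbitrary, (b) follows. \qed

\end{document}
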